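\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{Optimal $\eps$-Kernels for Polynomials and Moving Points}
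\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\eps$-kernel of a family of functions is a subfamily that preserves, at every point, the gap between the largest and the smallest function up to a factor $1-\eps$. In 2004, Agarwal, Har-Peled, and Varadarajan showed that polynomials of constant degree in $m$ variables have kernels of size $O(\eps^{-m})$, while $\Omega(\eps^{-m/2})$ functions can be necessary. We close this gap and also determine the dependence on the degree. Every finite family of polynomials of degree at most $D$ in $m$ variables has an $\eps$-kernel of size $(CD/\sqrt{\eps})^m$, where $C$ is an absolute constant, and some families require $(D/(4\sqrt{\eps}))^m$. The upper bound is attained by the greedy algorithm. For points moving in $\R^d$ along trajectories of degree $D$, we obtain the tight bound $\Theta_d(D\eps^{-d/2})$. The earlier bounds were $O(\eps^{-(d-1/2)})$ for linear motion and $O(\eps^{-d})$ for constant degree. We also give tight bounds for roots of polynomials and smaller coresets for cylindrical shells.
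\end{abstract}

\section{Introduction}
Given a family $\cF$ of $n$ real functions on $\R^m$, the \emph{extent} of $\cF$ at a point $x$ is
\[\ext_{\cF}(x)=\max_{f\in\cF}f(x)-\min_{f\in\cF}f(x).\]
For a parameter $\eps\in(0,1)$, an \emph{$\eps$-kernel} of $\cF$ is a nonempty subfamily $\cG\subseteq\cF$ such that
\[\ext_{\cG}(x)\ge(1-\eps)\ext_{\cF}(x)\qquad\text{for all }x\in\R^m.\]
Kernels were introduced by Agarwal, Har-Peled, and Varadarajan~\cite{AHV04} and are a basic tool in geometric approximation~\cite{AHV05}. Kernels of linear functions approximate the convex hull of a point set, and with it the diameter, width, and smallest bounding box. In this case the optimal size is $\Theta(\eps^{-m/2})$ for fixed $m$~\cite{Dud74,BI75,AHV04}.

Many applications involve polynomials of higher degree. The projection of a moving point onto a direction is a polynomial in the direction and the time, and the distance from a point to a center or an axis is described by the square root of a polynomial. The standard approach is \emph{linearization}, which treats each monomial as a new variable. If $\kappa$ variables suffice for this, then~\cite{AHV04} gives a kernel of size
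\[O\left(\eps^{-\min\{m,\,\kappa/2\}}\right),\]
with a constant that depends on $\kappa$. General polynomials of degree $D$ have $\kappa=\binom{D+m}{m}-1$, so the exponent is $m$ for every $D\ge2$. Thus, as soon as the functions are quadratic, the upper bound is the square of the lower bound. To our knowledge, this gap has remained since 2004, both for general polynomials and for moving points.

\subsection{Our Contributions}
We determine the optimal kernel size for all $m$, $D$, and $\eps\le1/8$, up to the constant in the base of the exponential. Throughout, $C$ denotes an absolute constant whose value may change between statements. We have not tried to optimize it.

\begin{theorem}\label{thm:main}
Let $m,D\ge1$ and $\eps\in(0,1)$. Every family of $n$ polynomials of degree at most $D$ on $\R^m$ has an $\eps$-kernel of size at most
\[\left(\frac{CD}{\sqrt{\eps}}\right)^m.\]
Such a kernel can be found with $\poly(n,D)$ arithmetic operations when $m$ is fixed, and with $O(n)+\poly(1/\eps)$ operations when $D$ is also fixed. Conversely, for $\eps\le1/8$ there is such a family for which every $\eps$-kernel has size at least $(D/(4\sqrt{\eps}))^m$.
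\end{theorem}

Next, let $P$ be a finite set of points moving in $\R^d$. The motion has \emph{degree $D$} if each coordinate of each trajectory $p(t)$ is a polynomial of degree at most $D$. An $\eps$-kernel of $P$ is an $\eps$-kernel of the functions $(u,t)\mapsto\langle u,p(t)\rangle$. That is, it is one subset of $P$ that approximates the width in every direction $u$ at every time $t$.

\begin{theorem}\label{thm:moving}
Every finite set of points in $\R^d$ with motion of degree $D\ge1$ has an $\eps$-kernel of size at most $D(C/\sqrt{\eps})^d$. For $\eps\le1/8$, some such set requires size $D(4\sqrt{\eps})^{-d}$.
\end{theorem}

For shape fitting one needs kernels of roots of polynomials, and here too we obtain the optimal bound.

\begin{theorem}\label{thm:roots}
Let $p\ge1$, and let $\cF$ be a finite family of nonnegative polynomials of degree at most $D$ on $\R^m$. Then $\{f^{1/p}:f\in\cF\}$ has an $\eps$-kernel of size at most $(CD(2/\eps)^{p/2})^m$. For $D\ge2$ and $\eps\le1/8$, some such family requires size $(\lfloor D/2\rfloor\,\eps^{-p/2}/4)^m$.
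\end{theorem}

Table~\ref{tab:results} compares these results with the earlier bounds. Its last row concerns the width of the thinnest cylindrical shell around a query line; we do not claim that this last bound is tight.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|l}\hline
Family & From~\cite{AHV04}, constant $D$ & Our bound, every $D$ & Reference\\\hline
Polynomials, $D\ge2$ & $O(\eps^{-m})$ & $\Theta(D^m\eps^{-m/2})$ & Theorem~\ref{thm:main}\\
Linear motion & $O(\eps^{-(d-1/2)})$ & $\Theta(\eps^{-d/2})$ & Theorem~\ref{thm:moving}\\
Motion of degree $D\ge2$ & $O(\eps^{-d})$ & $\Theta(D\eps^{-d/2})$ & Theorem~\ref{thm:moving}\\
$p$-th roots, $D\ge2$ & $O(\eps^{-pm})$ & $\Theta(D^m\eps^{-pm/2})$ & Theorem~\ref{thm:roots}\\
Cylindrical shells & $O(\eps^{-(4d-4)})$ & $O(\eps^{-d})$ & Corollary~\ref{cor:shell}\\\hline
\end{tabular}
\caption{Worst-case size of $\eps$-kernels, for fixed $m$, $d$, and $p$.}
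\label{tab:results}
\end{table}

All of our upper bounds come from one statement about matrices. We write $\odot$ for the entrywise product, and $E|_S$ for the projection of a subspace $E\subseteq\R^N$ onto the coordinates in $S\subseteq[N]$.

\begin{definition}[Semi-Ladder]
A matrix $\bB\in[-1,1]^{N\times N}$ is an \emph{$\eps$-semi-ladder} if $B_{ii}=1$ for all $i$ and $B_{ij}\le1-\eps$ for all $i<j$.
\end{definition}

\begin{definition}[Bounded Growth]\label{def:growth}
Let $m\ge1$ be an integer. Subspaces $E_0,E_1,\ldots\subseteq\R^N$ have \emph{growth $m$} if $E_0$ consists of the constant vectors, $E_1\odot E_\ell\subseteq E_{\ell+1}$ for all $\ell\ge0$, and
\[\dim E_{\ell+1}|_S\le e^{m/\ell}\dim E_\ell|_S\qquad\text{for all }\ell\ge1\text{ and }S\subseteq[N].\]
\end{definition}

\begin{theorem}\label{thm:ladder}
Suppose that $E_0,E_1,\ldots\subseteq\R^N$ have growth $m$, and that $E_1$ contains the rows of an $\eps$-semi-ladder $\bB\in\R^{N\times N}$. Let $K=(m+2)\lceil16/\sqrt{\eps}\rceil$. Then
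\[N\le Cm^2\max_{\ell\le K}\dim E_\ell.\]
\end{theorem}

\subsection{Overview of our Techniques}
In this overview we treat $m$ as a constant.

\paragraph{From kernels to semi-ladders.}
The greedy algorithm finds a point $x_j$ where the current subfamily fails, and adds the largest and the smallest function at $x_j$. Let $g_j$ be their difference and let $M_j=g_j(x_j)$. Then $B_{ij}=g_i(x_j)/M_j$ defines an $\eps$-semi-ladder, so it is enough to bound the size $N$ of such a matrix.

\paragraph{Entrywise powers have low rank.}
The $\ell$-th entrywise power of $\bB$ has rank $O((\ell D)^m)$, because $g_i^\ell$ is a polynomial of degree at most $\ell D$. Making the entries above the diagonal negligible in this way takes $\ell\approx(\log N)/\eps$. Chebyshev polynomials reduce the degree to about $(\log N)/\sqrt{\eps}$, but they combine different powers. The normalization $M_j$ is not a polynomial in $x_j$, so different powers lie in different subspaces $E_\ell$, and the dimensions of these subspaces add up. This is in effect one more variable. To reach the optimal bound, we must remove both the logarithms and the extra variable.

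\paragraph{A smooth cutoff in the degree.}
We make the extra variable explicit by replacing each index $j$ with a ray $\{(j,r):r>0\}$. On the union of the rays we consider $V=\bigoplus_{\ell\le K}r^\ell E_\ell$, where $K\approx1/\sqrt{\eps}$. This space has dimension $h=O(K(KD)^m)$. Let $A$ be a version of the orthogonal projection onto $V$ that damps the highest degrees gradually. Multiplication by $rB_{ij}$ raises the degree by at most one, so it nearly commutes with $A$. A double commutator identity then shows that only an $O(1/(\eps K^2))$ fraction of the squared Frobenius norm of $A$ lies between different rays. This estimate is an average, so it costs no logarithm.

\paragraph{Recovering the extra variable.}
Most of $A$ therefore lies in its diagonal blocks, one for each ray. These blocks nearly commute with multiplication by $r$. Since $V$ is invariant under dilations of $r$, they also nearly commute with the generator of dilations. By an uncertainty principle, a block with both properties can contribute substantially only if its trace is $\Omega(K)$. We weight the rays so that every block has trace $O(h/N)$. It follows that $h/N=\Omega(K)$, which is $N=O((KD)^m)$.

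\subsection{Related Work}
For linear functions, kernels of optimal size come from the polytope approximations of Dudley~\cite{Dud74} and Bronshtein and Ivanov~\cite{BI75}. Later work improved the construction time~\cite{Cha06,YAPV08,AFM17,Cha18}. Barvinok~\cite{Bar14} combined tensor powers with Chebyshev polynomials to approximate symmetric convex bodies in $\R^d$ with $(C\eps^{-1/2}\log(1/\eps))^d$ vertices for small $\eps$. Nasz\'odi, Nazarov, and Ryabogin~\cite{NNR20} obtained $e^{O(d)}\eps^{-(d-1)/2}$ vertices, which corresponds to the case $D=1$ of our size bound.

For higher degree, the closest work is~\cite{AHV04}. Its linearization approach also underlies later kernels for moving points~\cite{YAPV08} and stochastic points~\cite{HLPW16}. The exponent $m/2$ is known for \emph{additive} approximation of semiconvex functions on a bounded domain~\cite{GMQ11}, with constants that depend on derivative bounds. Kernels require relative error on all of $\R^m$, uniformly over the coefficients.

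Our proof uses several known ideas. Meyer, Musco, Musco, Woodruff, and Zhou~\cite{MMM+22} used the fact that powers of polynomials span a space of small dimension, and reweighted rows in that space, to obtain coresets for Vandermonde regression. We use the same fact in several variables. The analysis of greedy algorithms through semi-ladders appears, for metric spaces, in~\cite{ABB+23,BP25,KLN+26}. Our growth estimate for polynomials is a weak form of Macaulay's theorem~\cite{Mac27}. The double commutator identity is the one behind the IMS localization formula~\cite{Sim83}, and our estimate on a single ray is in the spirit of Nash's inequality~\cite{Nas58}.

\subsection{Preliminaries on Leverage Score Reweighting}
We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $[X,Z]=XZ-ZX$. The following lemma is a block form of the scaling theorems of Barthe~\cite{Bar98} and Forster~\cite{For02}. We include the standard proof.

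\begin{lemma}[Balancing Leverage Scores]\label{lem:balance}
Let $\bG_1,\ldots,\bG_N\in\R^{h\times h}$ be positive semidefinite, and suppose that $\rank\sum_{j\in S}\bG_j\ge h|S|/N$ for all $S\subseteq[N]$. Then there are $w_1,\ldots,w_N>0$ such that, for every $i$,
\[\tau_i:=\tr\Big(w_i\bG_i\Big(\sum_jw_j\bG_j\Big)^{-1}\Big)\le\frac{2h}{N}.\]
\end{lemma}
\begin{proof}
For $t\in\R^N$ let $\Phi(t)=\log\det(\sum_je^{t_j}\bG_j)-\frac hN\sum_jt_j$. Write each $\bG_j$ as a sum of matrices $vv^\top$. By the Cauchy--Binet formula, the determinant is a finite sum $\sum_\gamma c_\gamma e^{\langle\gamma,t\rangle}$ with $c_\gamma>0$. Here $\gamma$ ranges over the vectors for which some basis of $\R^h$ consists of $\gamma_j$ of the vectors $v$ from each $\bG_j$.

Fix $t$ and relabel so that $t_1\ge\dots\ge t_N$. Choosing a basis greedily in this order gives a $\gamma$ with $\gamma_1+\dots+\gamma_i\ge ih/N$ for all $i$, and with equality for $i=N$. Summation by parts gives $\langle\gamma,t\rangle\ge\frac hN\sum_jt_j$. Hence $\Phi\ge\log\min_\gamma c_\gamma$ everywhere. So $\Phi(t)+\frac hN\sqrt{1+\|t\|_2^2}$ attains its minimum, and there $|\partial_i\Phi|\le h/N$. For $w_j=e^{t_j}$ we have $\partial_i\Phi=\tau_i-h/N$, which proves the lemma.
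\end{proof}

On each ray we use a Laguerre weight, for which multiplication by $r$ is close to a scalar on polynomials of low degree.

\begin{lemma}\label{lem:laguerre}
Let $\alpha=100(K+1)$ and $\mu(r)=r^\alpha e^{-r}$. For every real polynomial $q$ of degree at most $K$, with integrals over $(0,\infty)$,
\[\int rq^2\mu\ge\frac{3\alpha}4\int q^2\mu,\qquad
\int r^2q^2\mu\le\Big(\frac{5\alpha}4\Big)^2\int q^2\mu,\qquad
\int\frac{q^2\mu}{r}\le\frac2\alpha\int q^2\mu.\]
\end{lemma}
\begin{proof}
Let $\beta\ge99(K+1)$. The orthonormal polynomials $L_\ell$ for the weight $r^\beta e^{-r}$ satisfy
\[(r-\beta)L_\ell=a_{\ell+1}L_{\ell+1}+(2\ell+1)L_\ell+a_\ell L_{\ell-1},\qquad a_\ell=\sqrt{\ell(\ell+\beta)};\]
see~\cite[Section 5.1]{Sze75}. So in the $L^2$ norm of this weight,
\[\|(r-\beta)q\|\le(2K+1+2a_{K+1})\|q\|\le\frac{22\beta}{99}\|q\|\le\frac\beta4\|q\|.\]
Taking $\beta=\alpha$ gives the first two claims. Taking $\beta=\alpha-1$ gives $\int q^2\mu\ge\frac34(\alpha-1)\int q^2\mu/r$, which implies the third.
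\end{proof}

\section{\texorpdfstring{$\eps$}{Epsilon}-Kernels for Polynomials}\label{sec:kernels}
We first describe the algorithm and derive its guarantees from Theorem~\ref{thm:ladder}, which is proved in Section~\ref{sec:ladder}. To cover moving points as well, we allow different degrees in different variables.

Split the $m$ variables into $b$ groups of sizes $m_1,\ldots,m_b\ge1$. For $\ba=(a_1,\ldots,a_b)$, let $\cP_{\ba}$ be the space of polynomials with total degree at most $a_t$ in the $t$-th group, for each $t$. Fix $\bD=(D_1,\ldots,D_b)$ with all $D_t\ge1$. We also allow an arbitrary nonempty domain $X\subseteq\R^m$. A \emph{kernel on $X$} has to preserve the extent only at points of $X$.

\begin{algorithm}[ht]
\caption{Greedy $\eps$-kernel}\label{alg:greedy}
\begin{algorithmic}[1]
\Require{Finite nonempty family $\cF\subseteq\cP_{\bD}$, domain $X\subseteq\R^m$, parameter $\eps\in(0,1)$}
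\Ensure{An $\eps$-kernel $\cG$ of $\cF$ on $X$}
\State{$\cG\gets\{f\}$ for an arbitrary $f\in\cF$}
\While{some $x\in X$ has $\ext_{\cG}(x)<(1-\eps)\ext_{\cF}(x)$}
\State{Let $f^+,f^-\in\cF$ have the largest and the smallest value at $x$}
\State{$\cG\gets\cG\cup\{f^+,f^-\}$}
\EndWhile
\State{\Return $\cG$}
\end{algorithmic}
\end{algorithm}

We begin by checking that polynomials have bounded growth on every finite set.

\begin{lemma}\label{lem:growth}
For any $x_1,\ldots,x_N\in\R^m$ and $M_1,\ldots,M_N>0$, the subspaces
\[E_\ell=\left\{\left(g(x_j)/M_j^\ell\right)_{j\in[N]}:g\in\cP_{\ell\bD}\right\}\]
have growth $m$.
\end{lemma}
\begin{proof}
The first two conditions of Definition~\ref{def:growth} are immediate. Fix $S\subseteq[N]$, and let $H(\ba)$ be the dimension of the restriction of $\cP_{\ba}$ to $\{x_j:j\in S\}$. Rescaling coordinates preserves dimension, so $\dim E_\ell|_S=H(\ell\bD)$.

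Add to each group a homogenizing variable, whose value is $1$ at every point. Then $\cP_{\ba}$ is spanned by the monomials of multidegree exactly $\ba$. Call a monomial \emph{standard} if its restriction to the points is not a linear combination of the restrictions of lexicographically smaller monomials of the same multidegree. There are exactly $H(\ba)$ standard monomials of multidegree $\ba$. A linear relation can be multiplied by any variable, so every divisor of a standard monomial is standard.

Consider pairs $(u,uy)$ of standard monomials, where $u$ has multidegree $\ba$ and $y$ is one of the $m_t+1$ variables of group $t$. Give such a pair a weight equal to the exponent of $y$ in $uy$. Each standard monomial of multidegree $\ba+\be_t$ lies in pairs of total weight exactly $a_t+1$. Each $u$ lies in pairs of total weight at most $a_t+m_t+1$. Therefore
\[H(\ba+\be_t)\le\Big(1+\frac{m_t}{a_t+1}\Big)H(\ba).\]
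Passing from $\ell\bD$ to $(\ell+1)\bD$ takes $D_t$ steps in group $t$, each with a factor of at most $e^{m_t/(\ell D_t)}$. The product of all the factors is at most $e^{m/\ell}$.
\end{proof}

We can now bound the size of the output.

\begin{theorem}\label{thm:general}
Let $K=(m+2)\lceil16/\sqrt{\eps}\rceil$. However the points $x$ are chosen, Algorithm~\ref{alg:greedy} returns an $\eps$-kernel of $\cF$ on $X$ of size at most $Cm^2\dim(\cP_{K\bD}|_X)$. In particular, its size is at most
\[\prod_{t=1}^b\left(\frac{CbD_t}{\sqrt{\eps}}\right)^{m_t}.\]
\end{theorem}
\begin{proof}
Each iteration adds a new function, so the algorithm stops, and its output is a kernel by the stopping rule. Suppose that it runs for $N\ge1$ iterations, so that $|\cG|\le2N+1$. Let $x_j,f_j^+,f_j^-$ be the choices in iteration $j$, and set
\[g_j=f_j^+-f_j^-,\qquad M_j=g_j(x_j)=\ext_{\cF}(x_j)>0,\qquad B_{ij}=g_i(x_j)/M_j.\]
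Then $B_{ii}=1$. Each $g_i$ is a difference of two members of $\cF$, so $|B_{ij}|\le1$. If $i<j$, then $f_i^+$ and $f_i^-$ already belong to $\cG$ when $x_j$ is chosen, so $B_{ij}<1-\eps$. Thus $\bB$ is an $\eps$-semi-ladder whose rows lie in the space $E_1$ of Lemma~\ref{lem:growth}. Since $\dim E_\ell\le\dim(\cP_{K\bD}|_X)$ for $\ell\le K$, Theorem~\ref{thm:ladder} gives the first bound.

For the second, we have $m\le K\le51m/\sqrt{\eps}$, and hence
\[\dim\cP_{K\bD}=\prod_t\binom{KD_t+m_t}{m_t}\le\prod_t\Big(\frac{2eKD_t}{m_t}\Big)^{m_t}\le\prod_t\Big(\frac{102\,eD_t}{\sqrt{\eps}}\Big)^{m_t}\prod_t\Big(\frac m{m_t}\Big)^{m_t}.\]
The last product is at most $b^m$ by the weighted AM--GM inequality. The factor $Cm^2$ is absorbed into $C^m$ by enlarging $C$.
\end{proof}

For the runtime, we use the following result of Basu, Pollack, and Roy~\cite{BPR96}. Given $\nu$ polynomials of degree at most $D$ on $\R^m$, all the sign patterns that they realize can be listed with $\nu^{m+1}(2D)^{O(m)}$ arithmetic operations and comparisons.

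\begin{lemma}\label{lem:runtime}
Let $m$ be fixed, let $X=\R^m$, and let $\cF$ consist of $n$ polynomials of degree at most $D$. Then Algorithm~\ref{alg:greedy} can be run with $\poly(n,D)$ operations. If $D$ is also fixed, then an $\eps$-kernel of size $(CD/\sqrt{\eps})^m$ can be found with $O(n)+\poly(1/\eps)$ operations.
\end{lemma}
\begin{proof}
The algorithm depends on $x$ only through the signs of the $O(n^4)$ polynomials $f-g$ and $(1-\eps)(f-g)-(f'-g')$, where $f,g,f',g'\in\cF$. We list their sign patterns once and search the list in each of the at most $n$ iterations.

For fixed $D$, we first compute an $(\eps/2)$-kernel of size $\poly(1/\eps)$ with $O(n)+\poly(1/\eps)$ operations by~\cite{AHV04}. We then run Algorithm~\ref{alg:greedy} on that kernel with parameter $\eps/2$.
\end{proof}

Theorem~\ref{thm:general} with $b=1$ and Lemma~\ref{lem:runtime} give the upper bounds in Theorem~\ref{thm:main}.

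\section{Semi-Ladders in Spaces of Bounded Growth}\label{sec:ladder}
In this section we prove Theorem~\ref{thm:ladder}. We use the parameters
\[s=\lceil16/\sqrt{\eps}\rceil,\qquad k=(m+1)s,\qquad K=k+s,\qquad\alpha=100(K+1).\]
For nonempty $S\subseteq[N]$ let $h(S)=\sum_{\ell=0}^K\dim E_\ell|_S$, and let $h=h([N])$. We will show that
\begin{equation}\label{eq:goal}
\frac Nh\le\frac{6400\,\alpha}{s^2}.
\end{equation}
This suffices. Indeed, $h\le(K+1)\max_{\ell\le K}\dim E_\ell$ and $K+1\le(m+3)s$, so~\eqref{eq:goal} gives $N\le640000(m+3)^2\max_{\ell\le K}\dim E_\ell$.

Restricting the subspaces to a set $S$, and $\bB$ to the corresponding principal submatrix, preserves the hypotheses of the theorem. It is enough to prove~\eqref{eq:goal} after restricting to a set that maximizes $|S|/h(S)$. So we may assume that
\begin{equation}\label{eq:stable}
h(S)\ge h|S|/N\qquad\text{for all nonempty }S\subseteq[N].
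\end{equation}

\paragraph{Rays and weights.}
Let $\cH$ be the space of real functions $p(j,r)$ on $[N]\times(0,\infty)$ that are polynomials in $r$ for each $j$. We call $\{j\}\times(0,\infty)$ the $j$-th \emph{ray}. For $0\le\ell\le K$ define
\[V_\ell=\Big\{(j,r)\mapsto\sum_{a=0}^\ell r^av_a(j)\ :\ v_a\in E_a\Big\}\subseteq\cH,\]
and let $V_{-1}=\{0\}$. Then $\dim V_K=h$. For $k-s<\ell\le k$ we have $\ell>ms$, so bounded growth gives $\dim E_{\ell+s}\le e\dim E_\ell$. Summing over these $\ell$ gives $h-\dim V_k\le e\dim V_k$, and therefore
\begin{equation}\label{eq:doubling}
\dim V_k\ge h/4.
\end{equation}

Let $\mu(r)=r^\alpha e^{-r}$, and consider the quadratic forms $\bG_j(p)=\int p(j,r)^2\mu(r)\,dr$ on $V_K$. The sum of the forms with $j\in S$ has rank $h(S)$. By~\eqref{eq:stable}, Lemma~\ref{lem:balance} applies. We use its weights to give $\cH$ the inner product
\[\langle p,q\rangle=\sum_{j=1}^Nw_j\int_0^\infty p(j,r)q(j,r)\mu(r)\,dr.\]
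Let $\Pi$ be the orthogonal projection onto $V_K$, and let $P_i$ be the projection that sets a function to zero outside the $i$-th ray. The numbers $\tau_i$ of Lemma~\ref{lem:balance} then satisfy
\begin{equation}\label{eq:tau}
\tau_i=\tr(P_i\Pi)=\|P_i\Pi\|_F^2\le\frac{2h}N,\qquad\sum_i\tau_i=h.
\end{equation}
Every operator below maps $\cH$ to itself and has an adjoint on $\cH$. We take traces and Frobenius norms only of such operators of finite rank, so the usual matrix identities apply.

\paragraph{Multiplication and dilation.}
Define
\[(Rp)(j,r)=r\,p(j,r),\qquad(F_ip)(j,r)=rB_{ij}\,p(j,r),\qquad(\Theta p)(j,r)=r\,\partial_rp(j,r).\]
The operators $R$ and $F_i$ are self-adjoint. Since the rows of $\bB$ lie in $E_1$ and $B_{ii}=1$,
\begin{equation}\label{eq:F}
F_iV_\ell\subseteq V_{\ell+1}\ \ (\ell<K),\qquad P_iF_i=F_iP_i=P_iR,\qquad R-F_i=\sum_j(1-B_{ij})RP_j.
\end{equation}
The operator $\Theta$ preserves each $V_\ell$. Integration by parts gives $\Theta^*=-\Theta-(\alpha+1)I+R$. Let $Y=\Theta-\Theta^*$, which is skew-adjoint. Then
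\begin{equation}\label{eq:Y}
R=\Theta+\Theta^*+(\alpha+1)I,\qquad Y=2\Theta+(\alpha+1)I-R.
\end{equation}

\paragraph{Cutoffs.}
For $0\le\ell\le K$, let $Q_\ell$ be the orthogonal projection onto $V_\ell\cap V_{\ell-1}^\perp$, and let $Q_{K+1}=I-\Pi$. A \emph{cutoff of slope $L$} is an operator $A=\sum_{\ell=0}^{K+1}\varphi(\ell)Q_\ell$, where $\varphi$ is real, $\varphi(K)=\varphi(K+1)=0$, and $|\varphi(\ell+1)-\varphi(\ell)|\le L$ for all $\ell$. For any operator $Z$,
\begin{equation}\label{eq:blocks}
Q_{\ell'}[Z,A]Q_\ell=(\varphi(\ell)-\varphi(\ell'))\,Q_{\ell'}ZQ_\ell.
\end{equation}

We first show that a cutoff of small slope has little mass between different rays, and that it nearly commutes with $R$ and $Y$.

\begin{lemma}\label{lem:commutator}
Let $A$ be a cutoff of slope $L$, and let $c_{ij}=\|P_jAP_i\|_F^2$. Then
\begin{align}
\sum_{i,j}(1-B_{ij})c_{ij}&\le\tfrac53L^2h,\label{eq:energy}\\
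\|[Y,A]\|_F=\|[R,A]\|_F&\le5\alpha L\sqrt h.\label{eq:comm}
\end{align}
\end{lemma}
\begin{proof}
By~\eqref{eq:F} and self-adjointness, $Q_{\ell'}F_iQ_\ell=0$ whenever $|\ell-\ell'|\ge2$. By Lemma~\ref{lem:laguerre} and $|B_{ij}|\le1$, we have $\|F_i\Pi\|\le5\alpha/4$. It follows from~\eqref{eq:blocks} that $[F_i,A]$ and $[A,[A,F_i]]$ have nonzero blocks only where $|\ell-\ell'|=1$ and $\ell,\ell'\le K$. The blocks on one of these two diagonals have mutually orthogonal domains and mutually orthogonal ranges. Hence
\[\|[F_i,A]\|\le\tfrac52\alpha L,\qquad\|[A,[A,F_i]]\|\le\tfrac52\alpha L^2.\]
Both operators satisfy $Z=\Pi Z\Pi$. For such an operator, $|\tr(P_iZ)|\le\tau_i\|Z\|$ and $\|P_iZ\|_F^2\le\tau_i\|Z\|^2$. Summing over $i$ gives
\begin{equation}\label{eq:sums}
\sum_i\tr\big(P_i[A,[A,F_i]]\big)\le\tfrac52\alpha L^2h,\qquad\sum_i\|P_i[F_i,A]\|_F^2\le\tfrac{25}4\alpha^2L^2h.
\end{equation}

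Now $[A,[A,F_i]]=A^2F_i-2AF_iA+F_iA^2$, so~\eqref{eq:F} gives
\[\tfrac12\tr\big(P_i[A,[A,F_i]]\big)=\tr(P_iRA^2)-\tr(P_iAF_iA).\]
Moreover, $\sum_i\tr(P_iRA^2)=\tr(ARA)=\sum_i\tr(P_iARA)$. Therefore
\begin{align*}
\tfrac54\alpha L^2h\ge\sum_i\tr\big(P_iA(R-F_i)A\big)
&=\sum_{i,j}(1-B_{ij})\tr\big((P_jAP_i)^*R\,(P_jAP_i)\big)\\
&\ge\frac{3\alpha}4\sum_{i,j}(1-B_{ij})c_{ij}.
\end{align*}
The last step uses $1-B_{ij}\ge0$ and Lemma~\ref{lem:laguerre}, which applies because the range of $P_jAP_i$ consists of polynomials of degree at most $K$ on one ray. This proves~\eqref{eq:energy}.

Next, \eqref{eq:F} gives $P_i[R,A]=P_i[F_i,A]-P_iA(R-F_i)$. Taking adjoints, and using $1-B_{ij}\le2$, Lemma~\ref{lem:laguerre}, and~\eqref{eq:energy}, we get
\[\sum_i\|P_iA(R-F_i)\|_F^2=\sum_{i,j}(1-B_{ij})^2\|RP_jAP_i\|_F^2\le2\Big(\frac{5\alpha}4\Big)^2\cdot\frac53L^2h\le\frac{25}4\alpha^2L^2h.\]
Together with~\eqref{eq:sums} and the triangle inequality, this gives $\|[R,A]\|_F\le5\alpha L\sqrt h$.

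Finally, $\Theta$ preserves each $V_\ell$. So $Q_{\ell'}\Theta Q_\ell=0$ for $\ell'>\ell$, and $Q_{\ell'}\Theta^*Q_\ell=0$ for $\ell'<\ell$. By~\eqref{eq:Y} and $Y=\Theta-\Theta^*$, we conclude that $Q_{\ell'}YQ_\ell=\pm Q_{\ell'}RQ_\ell$ whenever $\ell'\ne\ell$. By~\eqref{eq:blocks}, all blocks of $[Y,A]$ and $[R,A]$ agree up to sign, so the two Frobenius norms are equal.
\end{proof}

From now on we fix
\[T=\sum_{\ell=0}^K\min\Big\{1,\frac{K-\ell}s\Big\}Q_\ell,\qquad A=T^2,\qquad c_{ij}=\|P_jAP_i\|_F^2.\]
Then $T$ and $A$ are cutoffs of slopes $1/s$ and $2/s$, and both are the identity on $V_k$. We next bound the mass of $A$ that stays within the rays.

\begin{lemma}\label{lem:diagonal}
We have
\[\sum_ic_{ii}\le\frac h{16}+\frac{800\,\alpha h^2}{Ns^2}.\]
\end{lemma}
\begin{proof}
Let $e_1,\ldots,e_h$ be an orthonormal basis of $V_K$ with $Te_\nu=\lambda_\nu e_\nu$, where $\lambda_\nu\in[0,1]$. Define
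\[a_i(r,r')=w_i\sqrt{\mu(r)\mu(r')}\sum_\nu\lambda_\nu^2\,e_\nu(i,r)e_\nu(i,r'),\qquad\rho_i(r)=a_i(r,r).\]
The map $q\mapsto\sqrt{w_i\mu}\,q$ embeds the functions on ray $i$ isometrically in $L^2(0,\infty)$. Under this map, $P_iAP_i$ is the integral operator given by $a_i$. Thus
\begin{equation}\label{eq:integral}
c_{ii}=\iint a_i^2,\qquad\iint(r-r')^2a_i^2=\|P_i[R,A]P_i\|_F^2,\qquad\int\rho_i=\|P_iT\|_F^2\le\tau_i.
\end{equation}

We first show that $\rho_i$ is spread out along the ray. By~\eqref{eq:Y}, every polynomial $q$ satisfies $(r\mu q^2)'=\mu\,q\cdot Yq$. Hence, with all functions evaluated at $(i,r)$,
\[(r\rho_i)'=w_i\mu\sum_\nu\lambda_\nu^2\,e_\nu\cdot Ye_\nu=w_i\mu\sum_\nu(Te_\nu)\cdot([Y,T]e_\nu).\]
The second equality holds because the two sums differ by
\[\sum_\nu(Te_\nu)\cdot(TYe_\nu)=\sum_{\nu,\nu'}\lambda_\nu\lambda_{\nu'}\langle Ye_\nu,e_{\nu'}\rangle\,e_\nu e_{\nu'},\]
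which is zero since $Y$ is skew-adjoint. The function $r\rho_i$ vanishes at $0$ and at infinity. So Cauchy--Schwarz gives
\[\sup_rr\rho_i(r)\le\frac12\int|(r\rho_i)'|\le\frac12\sqrt{\tau_i}\,\|P_i[Y,T]\|_F.\]
By Lemma~\ref{lem:laguerre} and~\eqref{eq:tau}, we also have $\int\rho_i/r\le2\tau_i/\alpha\le4h/(\alpha N)$. Multiply these two estimates and sum over $i$. Cauchy--Schwarz and~\eqref{eq:comm}, applied to $T$, give
\begin{equation}\label{eq:spread}
\sum_i\int\rho_i^2\le\frac{2h}{\alpha N}\sum_i\sqrt{\tau_i}\,\|P_i[Y,T]\|_F\le\frac{2h}{\alpha N}\sqrt h\,\|[Y,T]\|_F\le\frac{10h^2}{Ns}.
\end{equation}

Now let $\sigma=40\alpha/s$, and split the integral for $c_{ii}$ according to whether $|r-r'|\le\sigma$. Since $a_i(r,r')^2\le\rho_i(r)\rho_i(r')\le\frac12(\rho_i(r)^2+\rho_i(r')^2)$, the bound~\eqref{eq:spread} gives
\[\sum_i\iint_{|r-r'|\le\sigma}a_i^2\le2\sigma\sum_i\int\rho_i^2\le\frac{800\,\alpha h^2}{Ns^2}.\]
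For the other part, \eqref{eq:integral} and~\eqref{eq:comm}, applied to $A$, give
\[\sum_i\iint_{|r-r'|>\sigma}a_i^2\le\frac{\|[R,A]\|_F^2}{\sigma^2}\le\frac{100\,\alpha^2h}{s^2\sigma^2}=\frac h{16}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
Since $A$ is self-adjoint, $c_{ij}=c_{ji}$. We have $1-B_{ij}\ge\eps$ for $i<j$, so~\eqref{eq:energy} with $L=2/s$ gives
\[\sum_{i\ne j}c_{ij}=2\sum_{i<j}c_{ij}\le\frac2\eps\cdot\frac53\cdot\frac{4h}{s^2}\le\frac h{16}.\]
On the other hand, $A$ is the identity on $V_k$, so $\sum_{i,j}c_{ij}=\|A\|_F^2\ge h/4$ by~\eqref{eq:doubling}. With Lemma~\ref{lem:diagonal}, we obtain
\[\frac h4\le\frac h{16}+\frac h{16}+\frac{800\,\alpha h^2}{Ns^2}.\]
This rearranges to~\eqref{eq:goal}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
Our lower bounds use many polynomials with narrow peaks at different points.

\begin{lemma}\label{lem:peaks}
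Let $m,D\ge1$ and $\eps\le1/8$. There are a finite set $W\subseteq S^m$ of unit vectors with positive first coordinate, and homogeneous polynomials $\psi_y$ of degree $D$ on $\R^{m+1}$ for $y\in W$, such that $|\psi_y|\le1$ on $S^m$ and
\[|W|\ge\Big(\frac D{4\sqrt{\eps}}\Big)^m,\qquad\psi_y(y)=1,\qquad|\psi_y(y')|<1-\eps\quad\text{for all }y'\in W\setminus\{y\}.\]
\end{lemma}
\begin{proof}
Let $q=U_D/(D+1)$, where $U_D$ is the Chebyshev polynomial of the second kind. Thus
\[q(\cos\theta)=\frac{\sin((D+1)\theta)}{(D+1)\sin\theta}=\frac1{D+1}\sum_{j=0}^D\cos((D-2j)\theta).\]
Since $q$ has the same parity as $D$, the function $\psi_y(x)=\|x\|_2^D\,q(\langle x,y\rangle/\|x\|_2)$ is a homogeneous polynomial of degree $D$. It satisfies $\psi_y(y)=1$ and $|\psi_y|\le1$ on $S^m$.

Let $\theta_0=4\sqrt{\eps}/D$, so that $\theta_0\le\pi/(D+1)$. We have $\cos t\le1-2t^2/\pi^2$ for $|t|\le\pi$, and the mean of $(D-2j)^2$ over $j$ is $D(D+2)/3$. Hence
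\[q(\cos\theta_0)\le1-\frac{32}{3\pi^2}\eps<1-\eps.\]
On $[0,\pi/(D+1)]$ the function $q(\cos\theta)$ decreases from $1$ to $0$, since $U_D$ is real-rooted with largest root $\cos(\pi/(D+1))$. On $[\pi/(D+1),\pi/2]$ its absolute value is at most $1/((D+1)\sin\theta)\le1/2$. By parity, $|q(t)|<1-\eps$ whenever $|t|\le\cos\theta_0$.

Let $W\subseteq S^m$ be a maximal set with $|\langle y,y'\rangle|\le\cos\theta_0$ for all distinct $y,y'\in W$. The caps of angular radius $\theta_0$ around the points $\pm y$ cover the sphere. The substitution $\sin t=\sin\theta_0\sin u$ shows that
\[\int_0^{\theta_0}\sin^{m-1}t\,dt\le\sin^m\theta_0\int_0^{\pi/2}\sin^{m-1}u\,du.\]
So each pair of opposite caps has normalized measure at most $\theta_0^m$, and $|W|\ge\theta_0^{-m}$. A generic rotation followed by changes of sign makes all first coordinates positive.
\end{proof}

\begin{theorem}\label{thm:lower}
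For $\eps\le1/8$, there is a finite family in $\cP_{\bD}$ for which every $\eps$-kernel has size at least $\prod_{t=1}^b(D_t/(4\sqrt{\eps}))^{m_t}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:peaks} to each pair $(m_t,D_t)$, obtaining a set $W_t$ and polynomials $\psi_{t,y}$. For $y=(y_1,\ldots,y_b)\in W_1\times\dots\times W_b$, let
\[f_y(z_1,\ldots,z_b)=\prod_t\psi_{t,y_t}(1,z_t),\]
and let $\cF$ consist of all $\pm f_y$. Fix $y$, and choose $z$ so that each $(1,z_t)$ is a positive multiple of $y_t$. Divide all values at $z$ by $\prod_t\|(1,z_t)\|_2^{D_t}$. Then $\pm f_y$ take the values $\pm1$, and every other member of $\cF$ has absolute value less than $1-\eps$. So every $\eps$-kernel contains $f_y$ or $-f_y$.
\end{proof}

The case $b=1$ completes the proof of Theorem~\ref{thm:main}.

\section{Applications to Moving Points and Shape Fitting}
For moving points, the direction and the time form two groups of variables.

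\begin{proof}[Proof of Theorem~\ref{thm:moving}]
For $d=1$ this is Theorem~\ref{thm:main} with $m=1$, so let $d\ge2$. Directional width is continuous and absolutely homogeneous in $u$. It therefore suffices to consider directions $u=(1,z)$ with $z\in\R^{d-1}$. The functions $(z,t)\mapsto\langle(1,z),p(t)\rangle$ are exactly the members of $\cP_{(1,D)}$, with groups of sizes $d-1$ and $1$. Theorems~\ref{thm:general} and~\ref{thm:lower} with $b=2$ give the two bounds.
\end{proof}

For roots we follow~\cite{AHV04} and take a kernel of the polynomials at a higher accuracy.

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Let $\cG$ be a $\delta$-kernel of $\cF$ from Theorem~\ref{thm:main}, with $\delta=(\eps/2)^p$. Fix $x$, and let $u\le v$ be the smallest and largest values of $f(x)^{1/p}$ over $\cF$. Let $u'\le v'$ be the corresponding values over $\cG$. The kernel property gives
\[(v')^p\ge(1-\delta)v^p+\delta u^p,\qquad(u')^p\le(1-\delta)u^p+\delta v^p.\]
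By concavity of the $p$-th root, $v'\ge v-\delta(v-u)$. By Minkowski's inequality on two points of masses $1-\delta$ and $\delta$, we have $u'\le u+\delta^{1/p}(v-u)$. Hence $v'-u'\ge(1-\eps)(v-u)$.

For the lower bound, apply Lemma~\ref{lem:peaks} with degree $D'=\lfloor D/2\rfloor$ and accuracy $\eps^p$. With $x=(1,z)$, take the nonnegative polynomials $\|x\|_2^{2D'}$ and $\|x\|_2^{2D'}-\psi_y(x)^2$ for $y\in W$. Evaluate them where $x$ is a multiple of $y$, and divide by $\|x\|_2^{2D'}$. The polynomial indexed by $y$ vanishes, the first polynomial equals $1$, and all others lie in $(\eps^p,1]$. So an $\eps$-kernel of the roots contains the function indexed by $y$, for every $y\in W$.
\end{proof}

Finally, we consider cylinder fitting. For a finite set $P\subseteq\R^d$ and a line $\ell$, the thinnest cylindrical shell with axis $\ell$ that contains $P$ has width
\[\omega_P(\ell)=\max_{p\in P}\dist(p,\ell)-\min_{p\in P}\dist(p,\ell).\]
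Lines have $2d-2$ parameters, so Theorem~\ref{thm:roots} gives a coreset of size $O(\eps^{-(2d-2)})$. Treating thick and thin shells separately improves this.

\begin{corollary}\label{cor:shell}
For fixed $d\ge2$, every finite set $P\subseteq\R^d$ has a subset $P'$ of size $O(\eps^{-d})$ such that $\omega_{P'}(\ell)\ge(1-\eps)\omega_P(\ell)$ for every line $\ell$.
\end{corollary}
\begin{proof}
By continuity, it suffices to consider lines $\ell=\{(0,a)+t(1,v):t\in\R\}$ with $a,v\in\R^{d-1}$. For each $p$, the function $(1+\|v\|_2^2)\dist(p,\ell)^2$ is a polynomial of degree at most $4$ in $(a,v)$. Let $P_1\subseteq P$ correspond to an $(\eps/2)$-kernel of these polynomials. By Theorem~\ref{thm:main}, we can take $|P_1|=O(\eps^{-(d-1)})$.

Let $P_2$ be a maximal $(\eps/8)$-separated subset of $P$, in the norm on the span of $P-P$ whose unit ball is $\conv(P-P)$. Comparing volumes gives $|P_2|\le(1+16/\eps)^d$. Set $P'=P_1\cup P_2$.

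Fix $\ell$, and let $r_-\le r_+$ be the extreme distances from $P$ to $\ell$. Projection orthogonal to $\ell$ maps $\conv(P-P)$ into a ball of radius $2r_+$. So every distance from a point of $P$ to $\ell$ is matched by a point of $P_2$ up to an error $\eps r_+/4$. If $r_-\le r_+/2$, the loss in width is at most $\eps r_+/2\le\eps\,\omega_P(\ell)$.

Otherwise, let $r'_-\le r'_+$ be the extreme distances from $P_1$ to $\ell$. Both $r_++r'_+$ and $r_-+r'_-$ are at least $r_+$. Therefore
\[r_+\big((r_+-r'_+)+(r'_--r_-)\big)\le\big(r_+^2-(r'_+)^2\big)+\big((r'_-)^2-r_-^2\big)\le\frac\eps2(r_+^2-r_-^2)\le\eps r_+\,\omega_P(\ell).\]
So the loss in width is again at most $\eps\,\omega_P(\ell)$.
\end{proof}

\end{document}
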